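\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\PLD}{\mathsf{PLD}}
\newcommand{\WP}{\mathsf{WP}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the generalized Delta conjecture at $t=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the cases $t=0$ and $q=0$ of the \emph{generalized Delta conjecture} of Haglund, Remmel and Wilson, first established by D'Adderio, Iraci and Vanden Wyngaerd. The symmetric function side and the two combinatorial sides solve one triangular linear system. For the former this follows from the Macdonald--Cauchy identity and the $q$-Vandermonde sum. For the latter it follows from two direct bijections with ordered multiset partitions in which blocks may be empty.
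\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Delta conjecture} of Haglund, Remmel and Wilson \cite{HRW} expresses $\Delta'_{e_{n-k-1}}e_n$ as a sum over labelled Dyck paths with $k$ decorated rises. The same article proposes the \emph{generalized} (or \emph{extended}) \emph{Delta conjecture}
\[
\Delta_{h_m}\Delta'_{e_{n-k-1}}e_n=\sum_{P\in\PLD(m,n)^{\ast k}}q^{\dinv(P)}t^{\area(P)}x^P,
\]
in which $m$ of the labels are zero. The notation is explained in Sections~\ref{sec:paths} and~\ref{sec:sym}.

For $m=0$, the cases $t=0$ and $q=0$ were settled by Garsia, Haglund, Remmel and Yoo \cite{GHRY}, using a Hall--Littlewood expansion of the combinatorial side from \cite{HRS1}. A second proof, by skewing operators and ${}_3\phi_2$ transformations, appears in \cite{HRS2}. For arbitrary $m$, D'Adderio, Iraci and Vanden Wyngaerd \cite{DIV} obtained the following result.

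\begin{theorem}[{\cite[Section~7]{DIV}}]\label{thm:main}
For all integers $m\geq0$ and $n>k\geq0$,
\[
\left.\Delta_{h_m}\Delta'_{e_{n-k-1}}e_n\right|_{t=0}=\sum_{\substack{P\in\PLD(m,n)^{\ast k}\\ \area(P)=0}}q^{\dinv(P)}x^P
\]
and
\[
\left.\Delta_{h_m}\Delta'_{e_{n-k-1}}e_n\right|_{q=0}=\sum_{\substack{P\in\PLD(m,n)^{\ast k}\\ \dinv(P)=0}}t^{\area(P)}x^P.
\]
\end{theorem}

Their proof matches two recursions for the operators $h_j^\perp$. It draws on several summation formulas for Macdonald polynomials, the Schr\"oder case of the conjecture \cite{DIVSchroeder}, the symmetry of LLT polynomials, and Wilson's insertion bijections \cite{Wilson}. The conjecture has since been proved for all $q$ and $t$: by D'Adderio and Mellit \cite{DM} when $m=0$, and in general by Blasiak, Haiman, Morse, Pun and Seelinger \cite{BHMPS}, through the elliptic Hall algebra.

The purpose of this article is to prove Theorem~\ref{thm:main} without any of these results. Fix $m$ and $n$, put $j=n-k-1$, and consider the equations
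\begin{equation}\label{eq:system}
\sum_{j=0}^{n-1}q^s\,e_{m+j}\bigl[[s]_q\bigr]\,Z_j
=e_m\bigl[[s]_q\bigr]\Bigl(e_n\bigl[X[s+1]_q\bigr]-e_n\bigl[X[s]_q\bigr]\Bigr)
\qquad(s\geq m)
\end{equation}
in the unknowns $Z_0,\dots,Z_{n-1}$. The system is triangular, so it has at most one solution. We check that the symmetric function side and both combinatorial sides are solutions. Apart from elementary $q$-binomial identities, we quote only the textbook facts on Macdonald polynomials listed in Section~\ref{sec:facts}.

\begin{remark}
Several ingredients have antecedents. The idea of expanding both sides in special evaluations of the Cauchy kernel is due to \cite{GHRY}. For $m=0$, Theorem~\ref{thm:sym} below is equivalent to an expansion found there; see also \cite[Section~2]{Zhu}. The descriptions of the paths with area $0$ or dinv $0$ come from \cite{HRW,DIV}, and we reprove them. The permutations $\rho_\ell$ in Proposition~\ref{prop:dinv} are a variant of the labelling of blocks in Wilson's insertion for dinv \cite{Wilson}, and Griffin \cite{Griffin} has studied diagonal inversions in the presence of empty blocks. The change of variables in Proposition~\ref{prop:area} is the classical one from the theory of $P$-partitions \cite[Section~3.15]{Stanley}. What we add is the system \eqref{eq:system}, which absorbs the zero labels, and the observation that each combinatorial side satisfies it by a direct bijection.
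\end{remark}

Section~\ref{sec:paths} defines the paths. Section~\ref{sec:sym} shows that the symmetric function side solves \eqref{eq:system}. Section~\ref{sec:osp} interprets the two sides of \eqref{eq:system} combinatorially, and Section~\ref{sec:bij} gives the bijections. The theorem is deduced in Section~\ref{sec:main}, and two questions are raised in Section~\ref{sec:open}.

\section{The generalized Delta conjecture}\label{sec:paths}

Throughout, $\mathbb N=\{0,1,2,\dots\}$, the integers $m\geq0$ and $n\geq1$ are fixed, and $N\coloneqq m+n$. We write $\chi(\mathcal A)=1$ if the statement $\mathcal A$ holds, and $\chi(\mathcal A)=0$ otherwise.

\begin{definition}
We encode a \emph{Dyck path} of size $N$ by its \emph{area word} $a_1\cdots a_N$, where $a_i$ counts the full squares between the path and the diagonal in row $i$. The area words are the integer sequences with $a_1=0$ and $0\leq a_{i+1}\leq a_i+1$. Row $i\geq2$ is a \emph{rise} if $a_i=a_{i-1}+1$, that is, if the north steps in rows $i-1$ and $i$ lie in the same column.
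\end{definition}

\begin{definition}
An element $P$ of the set $\PLD(m,n)^{\ast k}$ of \emph{partially labelled decorated Dyck paths} consists of
\begin{itemize}
\item a Dyck path of size $N$;
\item labels $l_1,\dots,l_N\in\mathbb N$, exactly $m$ of them zero, such that $l_1\neq0$ and $l_{i-1}<l_i$ for every rise $i$;
\item a set of $k$ rises, said to be \emph{decorated}.
\end{itemize}
Its monomial is $x^P\coloneqq\prod_{i}x_{l_i}$, with $x_0\coloneqq1$.
\end{definition}

\begin{definition}
The \emph{area} of $P$ is the sum of the $a_i$ over the undecorated rows $i$. A pair of rows $(i,i')$ with $i<i'$ is a \emph{primary inversion} if $a_i=a_{i'}$ and $l_i<l_{i'}$, and a \emph{secondary inversion} if $a_i=a_{i'}+1$ and $l_i>l_{i'}$. The total number of inversions is $\dinv(P)$.
\end{definition}

Row $1$ is not a rise, and both it and the rises carry positive labels. Hence a path has at most $n-1$ rises, and every decorated path lies in exactly one of the sets
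\[
\mathcal P_j\coloneqq\PLD(m,n)^{\ast\, n-1-j}\qquad(0\leq j\leq n-1).
\]
A path in $\mathcal P_j$ has $m+j+1$ undecorated rows. Using the variable $q$ for both statistics, we write the two combinatorial sides as
\[
D_j\coloneqq\sum_{\substack{P\in\mathcal P_j\\ \area(P)=0}}q^{\dinv(P)}x^P
\qquad\text{and}\qquad
A_j\coloneqq\sum_{\substack{P\in\mathcal P_j\\ \dinv(P)=0}}q^{\area(P)}x^P .
\]

\section{Symmetric functions}\label{sec:sym}

\subsection{Notation}

We work with symmetric functions in $X=x_1+x_2+\cdots$ over $\mathbb Q(q,t)$, in plethystic notation \cite[Chapter~1]{Haglund}. For $s\geq0$ let $[s]_q\coloneqq1+q+\dots+q^{s-1}$, so that $e_n\bigl[X[s]_q\bigr]$ is $e_n$ evaluated at the monomials $q^px_\ell$ with $0\leq p<s$ and $\ell\geq1$. The $q$-binomial coefficient $\qbinom{s}{b}$ is zero when $b>s$.

Let $a(c),l(c),a'(c),l'(c)$ be the arm, leg, co-arm and co-leg of a cell $c$ of a partition $\mu$, and set
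\[
M\coloneqq(1-q)(1-t),\qquad
B_\mu\coloneqq\sum_{c\in\mu}q^{a'(c)}t^{l'(c)},\qquad
w_\mu\coloneqq\prod_{c\in\mu}\bigl(q^{a(c)}-t^{l(c)+1}\bigr)\bigl(t^{l(c)}-q^{a(c)+1}\bigr).
\]
The \emph{Delta operators} act on the basis of modified Macdonald polynomials $\Ht_\mu=\Ht_\mu[X;q,t]$ by
\[
\Delta_f\Ht_\mu\coloneqq f[B_\mu]\,\Ht_\mu,\qquad \Delta'_f\Ht_\mu\coloneqq f[B_\mu-1]\,\Ht_\mu .
\]

\subsection{Some useful identities}\label{sec:facts}

The following facts are standard; see \cite[Chapter~2]{Haglund}. The Schur coefficients of $\Ht_\mu$ are polynomials in $q$ and $t$, and
\begin{align}
\Ht_\mu[X;q,t]&=\Ht_{\mu'}[X;t,q],\label{eq:swap}\\
e_n\Bigl[\frac{XY}{M}\Bigr]&=\sum_{\mu\vdash n}\frac{\Ht_\mu[X]\,\Ht_\mu[Y]}{w_\mu},\label{eq:cauchy}\\
\Ht_\mu[1-u]&=\prod_{c\in\mu}\bigl(1-u\,q^{a'(c)}t^{l'(c)}\bigr)\qquad\text{for a monomial }u.\label{eq:eval}
\end{align}
For $b\geq0$, $s\geq0$ and $r\geq1$ we have the principal specializations
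\begin{equation}\label{eq:principal}
e_b\bigl[[s]_q\bigr]=q^{\binom b2}\qbinom{s}{b},\qquad
h_b\bigl[[r]_q\bigr]=\qbinom{b+r-1}{b}.
\end{equation}
Finally, for $s\geq m$ and $r\geq1$ the $q$-Vandermonde sum \cite[Chapter~3]{Andrews} reads
\begin{equation}\label{eq:vandermonde}
\sum_{j=0}^{r-1}q^{j(m+j)}\qbinom{s}{m+j}\qbinom{r-1}{j}=\qbinom{s+r-1}{s-m}.
\end{equation}

\subsection{A triangular system at $t=0$}

\begin{theorem}\label{thm:sym}
The symmetric functions $F_j\coloneqq\left.\Delta_{h_m}\Delta'_{e_j}e_n\right|_{t=0}$, for $0\leq j\leq n-1$, solve \eqref{eq:system}.
\end{theorem}

\begin{proof}
For $s\geq0$, take $Y=(1-t)(1-q^s)$ in \eqref{eq:cauchy}:
\begin{equation}\label{eq:generic}
e_n\bigl[X[s]_q\bigr]=\sum_{\mu\vdash n}\Ht_\mu\bigl[(1-t)(1-q^s)\bigr]\,\frac{\Ht_\mu[X]}{w_\mu}.
\end{equation}
No factor of $w_\mu$ vanishes at $t=0$, so we may set $t=0$ in each term. The alphabet $Y$ becomes $1-q^s$, and only the cells in the first row of $\mu$ contribute to $B_\mu$ and to \eqref{eq:eval}. Thus, with $r=\mu_1$,
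\[
B_\mu\big|_{t=0}=[r]_q,\qquad
\Ht_\mu\bigl[(1-t)(1-q^s)\bigr]\Big|_{t=0}=(1-q^s)(1-q^{s+1})\cdots(1-q^{s+r-1}).
\]
We therefore group the partitions by their first part, and put
\[
G_r\coloneqq(1-q)\cdots(1-q^r)\sum_{\substack{\mu\vdash n\\ \mu_1=r}}\left.\frac{\Ht_\mu[X]}{w_\mu}\right|_{t=0}.
\]
Then \eqref{eq:generic} gives $e_n\bigl[X[s]_q\bigr]=\sum_{r=1}^n\qbinom{s+r-1}{r}G_r$, and the $q$-Pascal rule yields
\begin{equation}\label{eq:difference}
e_n\bigl[X[s+1]_q\bigr]-e_n\bigl[X[s]_q\bigr]=q^s\sum_{r=1}^n\qbinom{s+r-1}{r-1}G_r .
\end{equation}
For $s=1$, formula \eqref{eq:generic} is the expansion of $e_n$. Applying $\Delta_{h_m}\Delta'_{e_j}$ to it and then setting $t=0$, we obtain
\[
F_j=\sum_{r=1}^n h_m\bigl[[r]_q\bigr]\,e_j\bigl[q[r-1]_q\bigr]\,G_r
=\sum_{r=1}^n\qbinom{m+r-1}{m}\,q^{\binom{j+1}{2}}\qbinom{r-1}{j}\,G_r .
\]
Now let $s\geq m$. Since $\binom{m+j}{2}+\binom{j+1}{2}=\binom m2+j(m+j)$,
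\begin{align*}
\sum_{j=0}^{n-1}e_{m+j}\bigl[[s]_q\bigr]F_j
&=q^{\binom m2}\sum_{r=1}^n\qbinom{m+r-1}{m}G_r\sum_{j=0}^{r-1}q^{j(m+j)}\qbinom{s}{m+j}\qbinom{r-1}{j}\\
\text{(by \eqref{eq:vandermonde})}\quad
&=q^{\binom m2}\sum_{r=1}^n\qbinom{m+r-1}{m}\qbinom{s+r-1}{s-m}G_r\\
&=q^{\binom m2}\qbinom{s}{m}\sum_{r=1}^n\qbinom{s+r-1}{r-1}G_r .
\end{align*}
The last step writes the $q$-trinomial coefficient with parts $m$, $s-m$, $r-1$ in two ways. Multiplying by $q^s$ and using \eqref{eq:principal} and \eqref{eq:difference} gives \eqref{eq:system}.
\end{proof}

\section{Ordered set partitions with empty blocks}\label{sec:osp}

In this section and the next, $s\geq m$ is fixed. We begin with the right-hand side of \eqref{eq:system}.

\begin{definition}
Let $\WP_s$ be the set of tuples $\pi=(\pi_s\mid\pi_{s-1}\mid\dots\mid\pi_0)$ of possibly empty finite subsets of $\mathbb N$, called \emph{blocks}, such that
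\begin{itemize}
\item the blocks contain $m$ zeros and $n$ positive entries in total;
\item the leftmost block $\pi_s$ is nonempty and does not contain $0$.
\end{itemize}
We call $p$ the \emph{position} of the block $\pi_p$, and set
\[
\wt(\pi)\coloneqq\sum_{p=0}^s p\,|\pi_p|,\qquad x^\pi\coloneqq\prod_{p=0}^s\prod_{\ell\in\pi_p}x_\ell .
\]
\end{definition}

The zeros of $\pi$ occupy any $m$ of the positions $0,\dots,s-1$. Independently, its positive entries form any set of $n$ pairs $(p,\ell)$, with $0\leq p\leq s$ and $\ell\geq1$, in which $p=s$ occurs. Hence
\begin{equation}\label{eq:rhs}
\sum_{\pi\in\WP_s}q^{\wt(\pi)}x^\pi
=e_m\bigl[[s]_q\bigr]\Bigl(e_n\bigl[X[s+1]_q\bigr]-e_n\bigl[X[s]_q\bigr]\Bigr).
\end{equation}

Next we interpret the coefficients on the left-hand side of \eqref{eq:system}.

\begin{definition}
A \emph{marked path} is a pair $(P,I)$, where $P\in\mathcal P_0\cup\dots\cup\mathcal P_{n-1}$ and $I$ is a subset of $\{0,1,\dots,s\}$ that contains $s$ and has as many elements as $P$ has undecorated rows. We write $\Sigma I$ for the sum of the elements of $I$.
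\end{definition}

If $P\in\mathcal P_j$, then $I\setminus\{s\}$ is an arbitrary $(m+j)$-subset of $\{0,\dots,s-1\}$. So for each such $P$,
\begin{equation}\label{eq:lhs}
\sum_{I\,:\,(P,I)\text{ marked}}q^{\Sigma I}=q^s\,e_{m+j}\bigl[[s]_q\bigr].
\end{equation}

\section{Combinatorial bijections}\label{sec:bij}

\subsection{Paths of area zero}

\begin{proposition}\label{prop:dinv}
There is a bijection $(P,I)\mapsto\pi$ from the marked paths with $\area(P)=0$ onto $\WP_s$ such that $x^\pi=x^P$ and $\wt(\pi)=\dinv(P)+\Sigma I$.
\end{proposition}

\begin{proof}
A path has area $0$ exactly when all its rises are decorated and all its other rows have $a_i=0$. Such a path is a sequence of columns starting on the diagonal, one for each undecorated row, and it is determined by the sets of labels of these columns. Place these sets, from left to right, at the positions in $I$ taken in decreasing order, and leave the other positions empty. This identifies the marked paths of area $0$ with the tuples $\sigma\in\WP_s$.

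For any tuple $\sigma=(\sigma_s\mid\dots\mid\sigma_0)$ of finite subsets of $\mathbb N$ and any $\ell\in\mathbb N$, let $g_\ell(p)$ be the number of elements of $\sigma_p$ smaller than $\ell$, and put
\begin{equation}\label{eq:rank}
\rho_\ell(p)\coloneqq\#\{p'>p: g_\ell(p')>g_\ell(p)\}+\#\{p'<p: g_\ell(p')\geq g_\ell(p)\}.
\end{equation}
If the positions are listed by decreasing value of $g_\ell$, with ties in increasing order, then $\rho_\ell(p)$ counts those listed before $p$. So $\rho_\ell$ is a permutation of $\{0,\dots,s\}$. Define $\pi$ by moving each entry $\ell\in\sigma_p$ to position $\rho_\ell(p)$.

The permutation $\rho_\ell$ depends only on where the entries smaller than $\ell$ lie in $\sigma$. Hence any tuple $\pi$ comes from a unique $\sigma$, found by putting back the entries equal to $0,1,2,\dots$ in turn. Moreover, if $\sigma_s$ has no element smaller than $\ell$, then $\rho_\ell(s)=s$, so $\ell\in\sigma_s$ if and only if $\ell\in\pi_s$. It follows that $\sigma_s$ and $\pi_s$ are both empty or have the same minimum. Thus $\sigma\mapsto\pi$ restricts to a bijection of $\WP_s$, and it preserves the monomial.

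To compute the weight, charge each inversion of $P$ to the larger of its two labels. Take $\ell\in\sigma_p$ and let $g=g_\ell(p)$, which is the area letter of its row. For $d\geq0$, the column at position $p'$ has a label smaller than $\ell$ in a row with area letter $d$ if and only if $g_\ell(p')>d$. Taking $d=g$ shows that the first term of \eqref{eq:rank} counts the primary inversions charged to this entry. If $g\geq1$, taking $d=g-1$ shows that the second term counts the secondary inversions charged to it. If $g=0$, no secondary inversion is charged to it, and the second term equals $p$. This last case occurs exactly once for each $p\in I$. Summing over all entries,
\[
\wt(\pi)=\sum_{p=0}^s\sum_{\ell\in\sigma_p}\rho_\ell(p)=\dinv(P)+\Sigma I.\qedhere
\]
\end{proof}

\begin{example}\label{ex:dinv}
Let $m=1$, $n=5$ and $s=3$. Let $P$ have area word $010120$ and labels $2,3,0,1,3,2$, with all three rises decorated, and let $I=\{3,2,0\}$. Then $\dinv(P)=3$, $\Sigma I=5$ and $\sigma=(23\mid013\mid\varnothing\mid2)$. We find
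\[
\rho_0(2)=2,\quad\rho_1(2)=0,\quad\rho_2(3)=3,\quad\rho_2(0)=1,\quad\rho_3(3)=2,\quad\rho_3(2)=0,
\]
so $\pi=(2\mid03\mid2\mid13)$, which has weight $8$.
\end{example}

\subsection{Paths of dinv zero}

\begin{lemma}\label{lem:dinvzero}
A path has dinv $0$ if and only if $a_{i+1}-a_i=\chi(l_i<l_{i+1})$ for all $1\leq i<N$.
\end{lemma}

\begin{proof}
Suppose that the dinv is $0$ and that $a_{i+1}<a_i$ for some $i$. The area word starts at $0$ and climbs by at most $1$ at each step, so there is $v<i$ with $a_v=a_{i+1}$ and $a_{v+1}=a_{i+1}+1$. Since $l_v<l_{v+1}$, we have $l_v<l_{i+1}$ or $l_{v+1}>l_{i+1}$. Then $(v,i+1)$ or $(v+1,i+1)$ is an inversion, a contradiction. So $a_{i+1}-a_i\in\{0,1\}$ for all $i$. The value $1$ forces $l_i<l_{i+1}$. The value $0$ forces $l_i\geq l_{i+1}$, because $(i,i+1)$ is not an inversion.

Conversely, under the stated condition the area word is weakly increasing, and the labels weakly decrease along each run of equal area letters. This excludes both kinds of inversion.
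\end{proof}

\begin{proposition}\label{prop:area}
There is a bijection $(P,I)\mapsto\pi$ from the marked paths with $\dinv(P)=0$ onto $\WP_s$ such that $x^\pi=x^P$ and $\wt(\pi)=\area(P)+\Sigma I$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dinvzero}, every word $l_1\cdots l_N$ with $m$ zeros and $l_1\neq0$ labels exactly one Dyck path with dinv $0$. The area letters of the rises of this path are $1,2,\dots,a_N$, each occurring once. Record the decorations and the marking together in the set
\[
U\coloneqq I\cup\{-a_i: i\text{ is a decorated rise}\}.
\]
For a fixed word, $U$ ranges over all $N$-subsets of $\{-a_N,\dots,s\}$ that contain $s$. List its elements as
\[
s=u_1>u_2>\dots>u_N\geq-a_N,
\]
and put $p_i\coloneqq u_i+a_i$. Then $p_1+\dots+p_N=\area(P)+\Sigma I$. As $a_1=0$ and $a_{i+1}-a_i=\chi(l_i<l_{i+1})$, the conditions on the $u_i$ are equivalent to
\[
s=p_1\geq p_2\geq\dots\geq p_N\geq0,\qquad\text{with } l_i<l_{i+1}\text{ whenever }p_i=p_{i+1}.
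\]
Together with the conditions on the word, this says precisely that $l_1,\dots,l_N$ are the entries of some $\pi\in\WP_s$, read from left to right and increasingly within each block, and that $p_1,\dots,p_N$ are their positions. This is the required bijection, since $\wt(\pi)=p_1+\dots+p_N$.
\end{proof}

\begin{example}\label{ex:area}
For the tuple $\pi=(2\mid03\mid2\mid13)$ of Example~\ref{ex:dinv}, the labels are $2,0,3,2,1,3$ and the positions are $3,2,2,1,0,0$. The area word is $001112$, so $U=\{3,2,1,0,-1,-2\}$. Thus both rises are decorated and $I=\{3,2,1,0\}$. We get $\area(P)+\Sigma I=2+6=8$.
\end{example}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:equal}
For $0\leq j\leq n-1$ we have $F_j=D_j=A_j$.
\end{theorem}

\begin{proof}
By \eqref{eq:lhs} and Propositions~\ref{prop:dinv} and~\ref{prop:area}, for every $s\geq m$,
\[
\sum_{j=0}^{n-1}q^se_{m+j}\bigl[[s]_q\bigr]D_j
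=\sum_{\pi\in\WP_s}q^{\wt(\pi)}x^\pi
=\sum_{j=0}^{n-1}q^se_{m+j}\bigl[[s]_q\bigr]A_j .
\]
In view of \eqref{eq:rhs}, both $(D_j)$ and $(A_j)$ solve \eqref{eq:system}. So does $(F_j)$, by Theorem~\ref{thm:sym}.

In the equation with $s=m+i$, where $0\leq i\leq n-1$, the coefficient of $Z_j$ is zero for $j>i$ and is a power of $q$ for $j=i$. These $n$ equations therefore determine $Z_0,\dots,Z_{n-1}$ successively, as formal power series in $x_1,x_2,\dots$ over $\mathbb Q(q)$. Hence the three solutions coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $j=n-k-1$. The first identity is $F_j=D_j$. By \eqref{eq:swap} and $B_\mu(q,t)=B_{\mu'}(t,q)$, the operator $\Delta_{h_m}\Delta'_{e_j}$ commutes with the exchange of $q$ and $t$, so $\Delta_{h_m}\Delta'_{e_j}e_n$ is symmetric in $q$ and $t$. Its value at $q=0$ is thus $F_j$ with $q$ replaced by $t$, and the second identity is $F_j=A_j$.
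\end{proof}

\begin{remark}
The equality $D_j=A_j$ was obtained without Macdonald polynomials. It is the equidistribution of dinv and the major index on ordered multiset partitions, due to Wilson \cite{Wilson} for $m=0$ and extended to zero labels in \cite{DIV}; see also \cite{QW}.
\end{remark}

\section{Open problems}\label{sec:open}

Qiu and Wilson \cite{QW} showed that the valley version of the generalized Delta conjecture agrees with the rise version treated here at $t=0$ and at $q=0$. The two valley enumerators therefore also solve \eqref{eq:system}. Can this be seen, in particular for their statistic minimaj, through a bijection with $\WP_s$ as direct as those of Section~\ref{sec:bij}?

Examples~\ref{ex:dinv} and~\ref{ex:area} show that the correspondence between marked paths of area $0$ and marked paths of dinv $0$ can change the number of decorations. Is there a simple modification that preserves this number?

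\end{document}
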